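\documentclass{article}
\usepackage{amsmath, amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Sinh-Gordon and Sine-Gordon Fields with a Boundary Oscillator:\\
Exact Solution, Damping Law and Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the initial value problem for the sinh-Gordon field on the half
line interacting with the boundary oscillator of Baseilhac, Delius and
George. For Schwartz data of any size we prove that an excited oscillator
loses its energy at the rate $\sqrt{\ln t/t}$, with an explicit coefficient
that is independent of the data. For the sine-Gordon system, whose
Hamiltonian is complex, we prove that every classical bound state has real
energy and has the oscillator at rest.
\end{abstract}

\section{Introduction}

Baseilhac, Delius and George \cite{BD,BDG} used Sklyanin's formalism
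\cite{Skl} to attach a non-linear oscillator to the sine-Gordon or
sinh-Gordon field at the end of a half line, while keeping infinitely many
conserved charges. They did not solve the equations of motion. They asked
whether there are boundary breathers in which the oscillator moves, and
hoped that the complex solutions of the sine-Gordon system would have real
energy. Later work treated the quantum theory \cite{BK}, its algebraic
extension to affine Toda fields \cite{BB}, and a linear analogue \cite{G}.

Fixed integrable boundary conditions can be solved by inverse scattering
\cite{BT,Fok}. For the non-linear Schr\"odinger equation this method has
been extended to time dependent $K$ matrices and used to construct solitons
\cite{CCD,CCRZ}. We know of no corresponding solution of the oscillator
system, and of no result on its behaviour at large times.

In the present work we pass from the existence of conserved charges to the
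solution itself. Our main result is the exact rate at which the oscillator
radiates. Two standard theories fail to apply here. The Fermi golden rule
\cite{SW} needs the radiating harmonic to lie inside the continuous
spectrum, whereas twice the frequency of this oscillator is exactly the mass
of the field. The usual steepest descent analysis \cite{DZ} needs a
reflection coefficient with $\sup|r|<1$, whereas an excited oscillator
forces $|r|=1$ at the stationary point.

In section two we recall the system and state three results. Section three
contains the derivation of the solution, section four that of the damping
law, and section five that of the bound state energies. Section six is a
discussion.

\section{The Field and Oscillator System and its Solution}

We measure $x$ and $t$ in units of the inverse mass $1/m$, absorb the
coupling constant into the variables, and write $w=e^{\phi/2}$. The
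equations of \cite{BD,BDG} are then
\begin{equation}\label{bulk}
\phi_{tt}-\phi_{xx}+\sinh\phi=0
\end{equation}
for $x<0$, and at $x=0$
\begin{equation}\label{bdry}
\phi_x=w^{-1}\cosh p-w\cosh q,\qquad
\dot p=-\frac w2\sinh q,\qquad \dot q=\frac1{2w}\sinh p .
\end{equation}
They conserve
\begin{equation}
E=\int_{-\infty}^0\Big(\tfrac12\phi_t^2+\tfrac12\phi_x^2+\cosh\phi-1\Big)dx
+2\big(w^{-1}\cosh p+w\cosh q\big)_{x=0}.
\end{equation}
Real solutions describe the sinh-Gordon system, with Hamiltonian
$H=mE/\hat\beta^2$. Complex solutions describe the sine-Gordon system of
\cite{BDG}, through $(\phi,p,q)=i(\beta\phi_{\rm sG},\hat p,\hat q)$ and
$H=-mE/\beta^2$.

We call a state \emph{localised} if $\phi,\phi_x,\phi_t\in L^1\cap L^2$,
and use these norms to define convergence of states. The other vacua at
$x=-\infty$ are covered by the symmetry
$(\phi,p,q)\to(\phi+2\pi i,p+\pi i,q+\pi i)$.

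Solutions are understood through d'Alembert's formula for the even extension
of $\phi$, in which the boundary contributes
$\int_0^{(t+x)_+}\phi_x(0,\tau)d\tau$ with $\phi_x(0,\tau)$ given by
\eqref{bdry}. The usual contraction argument gives a unique local solution
depending continuously on the localised initial state. It is therefore a
limit of $C^2$ solutions of compact support. Real solutions are global,
since $E$ bounds $p$, $q$ and $\sup|\phi|$.

We use the notation
\[
s=\frac{\lambda-\lambda^{-1}}2,\quad c=\frac{\lambda+\lambda^{-1}}2,\quad
\Lambda=\begin{pmatrix}e^{-\phi/4}&0\\0&e^{\phi/4}\end{pmatrix},\quad
\psi=\begin{pmatrix}\sinh\frac{q+p}2\\[2pt] \sinh\frac{q-p}2\end{pmatrix},
\]
and $e_\pm=(1,\pm i)^T$. Let $\mathcal A$ be the algebra of functions that
are holomorphic for $\im\lambda>0$ and continuous on the closed half plane,
including $\infty$. In section three we associate to each real localised
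state a reflection coefficient $r(\lambda)$, $\lambda\in\mathbb R$.

\begin{theorem}\label{solve}
Consider a real localised solution, and let $r$ be the reflection
coefficient of its initial state. At time $t$ the reflection coefficient is
$re^{-ict}$, and
\begin{equation}\label{trace}
E=4-\frac1\pi\int_{\mathbb R}\ln(1-|r|^2)\,d\lambda .
\end{equation}
For each $x\le0$ and $t$ there is exactly one pair $M,N\in\mathcal A^2$ with
\begin{equation}\label{rh}
N=\overline M+re^{-i(sx+ct)}M\quad\text{on }\mathbb R,\qquad M(\infty)=e_+ .
\end{equation}
With $\kappa=\lim_{\lambda\to1}|s|(1-|r|^2)^{-1/2}$, the solution is given by
\begin{equation}\label{rec}
e^{\phi(x,t)/2}=M_1(0),\qquad
\psi\psi^T=\frac\kappa2\,\Lambda N(1)N(1)^\dagger\Lambda\Big|_{x=0}.
\end{equation}
\end{theorem}

Thus one function determines both field and oscillator, up to the symmetry
$(p,q)\to(-p,-q)$. Our main result is the behaviour of this solution at
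large times.

\begin{theorem}\label{damp}
Let the initial values of $\phi$ and $\phi_t$ be real Schwartz functions on
$(-\infty,0]$, and let those of $p$ and $q$ be real and not both zero. Then,
as $t\to\infty$,
\begin{align}
p^2+q^2&=(1+o(1))\sqrt{\frac{32\ln t}{\pi t}},\label{law}\\
\phi(0,t)&=\tfrac12(p^2-q^2)+o\big(\sqrt{\ln t/t}\,\big).\label{lock}
\end{align}
\end{theorem}

The data need not be small, and need not be compatible with \eqref{bdry}.

\bigskip

For the sine-Gordon system the energy cannot be real on all solutions, since
the state $\phi=\phi_t=0$, $p=q\in\mathbb C$ has $E=4\cosh p$. We call a
localised solution on $t\ge0$ a \emph{bound state} if its states converge
along some sequence of times $t_n\to\infty$, with $p,q$ taken modulo
$2\pi i$. This includes all static, periodic and almost periodic solutions.

\begin{theorem}\label{bound}
In every complex bound state the oscillator is at rest, with
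$\cosh p=\cosh q=\pm1$. The energy is real, and has the form
\begin{equation}\label{en}
H=\frac{4m}{\beta^2}\Big(\sum_j\sin\gamma_j-1\Big),
\end{equation}
where $e^{i\gamma_j}$, $0<\gamma_j<\pi$, are the finitely many zeros in the
upper half plane of the function $a(\lambda)$ defined in \eqref{ab}, counted
with multiplicity.
\end{theorem}

\section{Derivation of the Solution}

In this section we prove Theorem \ref{solve}. As in \cite{BT,CCD,CCRZ}, we
use the $K$ matrix to join the half line to its mirror image. The state may
be complex until we say otherwise.

Equation \eqref{bulk} is the compatibility condition of $y_x=Uy$ and
$y_t=Vy$, where
\[
U=\frac14\begin{pmatrix}\phi_t&\frac w\lambda-\frac\lambda w\\[2pt]
\lambda w-\frac1{\lambda w}&-\phi_t\end{pmatrix},\qquad
V=\frac14\begin{pmatrix}\phi_x&-\frac w\lambda-\frac\lambda w\\[2pt]
\lambda w+\frac1{\lambda w}&-\phi_x\end{pmatrix}.
\]
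Up to a constant factor, the boundary matrix used in \cite{BD,BDG} is
\[
K(\lambda)=\begin{pmatrix}
\frac12(\lambda\cosh q-\lambda^{-1}\cosh p)&s^2-\psi_1^2\\
\psi_2^2-s^2&\frac12(\lambda\cosh p-\lambda^{-1}\cosh q)\end{pmatrix}.
\]
We have $2\psi_1\psi_2=\cosh q-\cosh p$,
$\psi_1^2-\psi_2^2=\sinh p\sinh q$ and
$\psi_1^2+\psi_2^2=\cosh p\cosh q-1$. Also \eqref{bdry} implies
$\dot\psi=V(1)\psi$, with $V$ taken at $x=0$. Substitution then gives
\begin{equation}\label{K}
\dot K=V(\lambda)K-KV(1/\lambda),\qquad \det K=s^2c^2,\qquad
K(\pm1)=\psi\psi^TJ,
\end{equation}
where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The
first equation is the boundary zero curvature condition, see \cite{ACC}. We
also note that $K(1/\lambda)=-\operatorname{adj}K(\lambda)$ and
$K(-\lambda)=-\sigma_3K(\lambda)\sigma_3$.

For $\im\lambda\ge0$ let $f$ be the solution of $f_x=Uf$ with
$f\sim e^{-isx/2}e_+$ as $x\to-\infty$. Writing
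$f=e^{-isx/2}\Lambda(\mu e_++\nu e_-)$ and $u=(\phi_t+\phi_x)/4$, we find
\begin{equation}\label{volt}
\begin{aligned}
\mu_x&=\frac{i(\cosh\phi-1)}{4\lambda}\mu
+\Big(u-\frac{i\sinh\phi}{4\lambda}\Big)\nu,\\
\nu_x&=is\nu-\frac{i(\cosh\phi-1)}{4\lambda}\nu
+\Big(u+\frac{i\sinh\phi}{4\lambda}\Big)\mu .
\end{aligned}
\end{equation}
This is a Volterra system with an integrable kernel. Its solution is
holomorphic in $\lambda$ and continuous in the state, and it tends to $(1,0)$
as $\lambda\to\infty$ by the Riemann--Lebesgue lemma. Replacing $\lambda$ by
$-1/\lambda$ in $U$ is the same as replacing $\phi$ by $-\phi$ at fixed
$\phi_t$. Hence $e^{isx/2}f\in\mathcal A^2$, with values $\Lambda e_+$ at
$\lambda=\infty$ and $\Lambda^{-1}e_+$ at $\lambda=0$.

If $y(\lambda)$ solves $y_x=Uy$, so does $y^*(\lambda)=\sigma_3y(-\lambda)$.
We define the mirror solution $g$, for $\im\lambda\ge0$, by its value at
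$x=0$,
\begin{equation}\label{g}
g(\lambda)=\frac{K(\lambda)f^*(1/\lambda)}{d},\qquad d=s(1-is).
\end{equation}
Integrating from $x=0$ to the left is again a Volterra problem. So
$e^{-isx/2}g$ is holomorphic, and continuous up to the boundary except at
$\lambda=\pm1$, where $sg$ is continuous. Its values are $\Lambda e_-$ at
$\infty$ and $\Lambda^{-1}e_-$ at $0$.

Put $[y,y']=\frac i2\det(y,y')$ and
\begin{equation}\label{ab}
a=[f,g],\qquad b=[g,f^*],\qquad r=b/a .
\end{equation}
Then $a(0)=a(\infty)=1$, and the symmetries of $K$ give
$a(-1/\lambda)=a(\lambda)$. On the real line $[f,f^*]=1$, and $[g^*,g]=1$ by
\eqref{K}. Therefore
\begin{equation}\label{unit}
g=af^*+bf,\qquad a(\lambda)a(-\lambda)-b(\lambda)b(-\lambda)=1 .
\end{equation}
The oscillator shows itself at the threshold $\lambda=1$. With $f$ and $g$
taken at $x=0$, equation \eqref{K} gives, as $\lambda\to1$,
\begin{equation}\label{thr}
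\begin{gathered}
sg\to\det(f^*,\psi)\,\psi,\qquad sa\to\tfrac i2\det(f,\psi)\det(f^*,\psi),\\
sb(\lambda)\to-\tfrac i2\det(f^*,\psi)^2,\qquad
sb(-\lambda)\to\tfrac i2\det(f,\psi)^2 .
\end{gathered}
\end{equation}

For a $C^2$ solution of compact support, $\dot f-Vf$ solves the $x$ equation
and equals $\frac{ic}2f$ far to the left, hence everywhere. Together with
\eqref{K} this gives, at $x=0$,
\begin{equation}\label{evol}
\dot f=(V+\tfrac{ic}2)f,\qquad \dot g=(V-\tfrac{ic}2)g,\qquad
\dot a=0,\qquad \dot b=-icb .
\end{equation}
By \eqref{bdry}, $V|_{x=0}$ is a continuous function of the state. So
\eqref{evol} extends to all localised solutions.

Next we find the energy. Take $\lambda=iY$ with $Y\to\infty$. Then
\eqref{volt} gives $\sup|\nu|=o(Y^{-1/2})$ and $Y\nu/2\to u$ in $L^2$, so
that
\[
\mu|_{x=0}=1+\frac1Y\int_{-\infty}^0\Big(2u^2+\frac{\cosh\phi-1}4\Big)dx
+o(1/Y).
\]
At $x=0$ we have $f^*(1/\lambda)=\Lambda^{-1}(\mu'e_-+\nu'e_+)$, where
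$\mu',\nu'$ obey the same estimates with $u=(\phi_t-\phi_x)/4$. The matrix
$\hat K=\Lambda^{-1}K\Lambda^{-1}/d$ equals $-iJ+O(1/Y)$, and
\[
[e_+,\hat Ke_-]=1+(w\cosh q+w^{-1}\cosh p-2)/Y+O(Y^{-2}).
\]
Since $Je_\pm=\mp ie_\pm$, it follows that
\begin{equation}\label{aE}
a(iY)=\mu\mu'[e_+,\hat Ke_-]+o(1/Y)=1+\frac{E-4}{2Y}+o(1/Y).
\end{equation}

\bigskip

Now let the state be real. Then $f^*(\lambda)=\overline{f(\bar\lambda)}$,
likewise for $g$, and $|a|^2-|b|^2=1$ on $\mathbb R$. We claim that $a$ has
no zeros for $\im\lambda>0$.

For $y=y_+e_++y_-e_-$ we have
$[y,\bar y]=|y_+|^2-|y_-|^2=\im(\bar y_1y_2)$. Along a non-zero solution of
$y_x=Uy$ with $\im\lambda>0$, this has derivative
$|y_1|^2\im U_{21}-|y_2|^2\im U_{12}>0$. Hence $[f,\bar f]>0$, while
$y=f^*(1/\lambda)$ has $[y,\bar y]<0$. The entry
\[
[e_+,Ke_-]/d=\frac{\frac12(\cosh p+\cosh q)-is+i|\psi|^2/(2s)}{1-is}
\]
of $K/d$ does not vanish, because its numerator has positive real part. We
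may therefore solve $g=Ky/d$ in the form $(g_+,y_-)^T=\Sigma\,(y_+,g_-)^T$,
with $\Sigma$ rational and free of poles for $\im\lambda>0$. On the real
line $K$ is real and $\det K=|d|^2$, so $\Sigma$ is unitary there. By the
maximum principle it is a contraction in the upper half plane. This says that
$[g,\bar g]\le[y,\bar y]<0$. Thus $f$ and $g$ are independent, which proves
the claim.

If $\psi=0$ then $K/d$ is regular at $\pm1$ and $\kappa=0$. If $\psi\ne0$
then $\det(f(1),\psi)\neq0$, because $\psi$ is real and $f,\bar f$ are
independent. In that case \eqref{thr} gives
\begin{equation}\label{kappa}
sa\to i\kappa,\qquad \kappa=\tfrac12|\det(f(1),\psi)|^2>0,\qquad |r(1)|=1 .
\end{equation}
The point $\lambda=-1$ follows by symmetry. In both cases
$1/a\in\mathcal A$, and $\ln|a|$ is the Poisson integral of
$-\frac12\ln(1-|r|^2)$. Comparison with \eqref{aE}, using monotone
convergence, gives \eqref{trace}.

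The functions $M=\Lambda^{-1}e^{isx/2}f$ and $N=\Lambda^{-1}e^{-isx/2}g/a$
lie in $\mathcal A^2$. They solve \eqref{rh} by \eqref{unit} and
\eqref{evol}. They satisfy \eqref{rec} by the value of $f$ at $\lambda=0$
and by \eqref{thr}.

For uniqueness, let $(P,P')$ be one component of the difference of two
solutions. For $j=1,2$ the function $PN_j-P'M_j$ lies in $\mathcal A$ and
equals $P\overline{M_j}-\overline PM_j$ on $\mathbb R$, so it is an imaginary
constant. As $\det(M,N)=-2i$, it follows that $P$ is a real linear
combination of $M_1$ and $M_2$. Now $P(\infty)=0$ forces $P=0$, and hence
$P'=0$. This proves Theorem \ref{solve}.

\section{Derivation of the Damping Law}

In this section we prove Theorem \ref{damp}. We show that, on a scale which
shrinks with $t$, a spectral gap opens around the threshold, and that its
width fixes the amplitude of the oscillator. We borrow three ideas:
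non-analytic extensions of $r$ \cite{DM}, a $g$-function of the kind
introduced in \cite{DVZ}, and the identification of limits through their
reflectionless property \cite{Rem}. A maximum principle takes the place of
local parametrices.

Throughout, $f$ and $g$ are taken at $x=0$ and time $t$. Constants $C$ do not
depend on $t$, and $O(t^{-\infty})$ means $O(t^{-j})$ for every $j$. We use
the variable
\[
k=2\,\frac{\lambda-1}{\lambda+1},\qquad s=\frac{4k}{4-k^2},\qquad
\im c=\frac{16\re k\,\im k}{|4-k^2|^2}.
\]
The points $\lambda=0,\infty$ become $k=-2,2$. The maps $\lambda\to1/\lambda$
and $\lambda\to-\lambda$ become $k\to-k$ and $k\to4/k$. We rescale by
\[
\ell=\ln t,\qquad \alpha=\sqrt{\frac{2\ell}{\pi t}},\qquad k=\alpha z,\qquad
z=\xi+i\eta ,
\]
so that $|e^{-ict}|=(1+o(1))\,t^{2\xi\eta/\pi}$ for bounded $z$.

\paragraph{A priori bounds.}
The symmetric matrix
\[
\mathcal R=\frac{fg^T+gf^T}{2a}
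\]
has entries in $\mathcal A$ and determinant $1$. It equals $\Lambda^{\pm2}$
at $k=\pm2$. For a real unit vector $n$ put $F=n^Tf$, $G=n^Tg$ and
$R=n^T\mathcal Rn=FG/a$. Then
\begin{equation}\label{key}
|F/a|^2+|G/a|^2\le2\re R ,
\end{equation}
with equality on the real line. The equality follows from
$G=a\overline F+bF$ and $|a|^2-|b|^2=1$. The inequality follows because the
left side is subharmonic.

Let $\Gamma\ge1$ be the operator norm of $\mathcal R$ at $z=i$. Until
$\Gamma$ is shown to be bounded, we divide $\mathcal R$ by $\Gamma$ and $f,g$
by $\sqrt\Gamma$, without changing notation. Since $\re R\ge0$, the Herglotz
representation and \eqref{key} give
\begin{equation}\label{her}
|R|\le C\,\frac{1+|z|^2}\eta,\qquad
|F|^2+|G|^2\le\frac{C|R|}{|k|^2}\quad(|k|\le2).
\end{equation}

\paragraph{Continuation across the real line.}
Let $r_-=b/a$ and $r_+=-\bar b/a$, both taken at $t=0$. These functions are
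smooth on $\mathbb R\cup\{\infty\}$. At $\lambda=\pm1$ this follows from
\eqref{kappa}. At $\lambda=\infty$, repeated integration by parts in
\eqref{volt} gives asymptotic series for $\mu,\nu$ in $1/\lambda$. The series
may be differentiated, because for Schwartz data all $\lambda$ derivatives of
$\mu,\nu$ at $x=0$ are bounded for real $|\lambda|\ge1$ (compare \cite{HL}).
The point $\lambda=0$ is treated in the same way.

Extend $r_\pm$ smoothly to the upper half plane, so that $\bar\partial r_\pm$
vanishes to infinite order on the extended real line and
$r_\pm(-\bar\lambda)=\overline{r_\pm(\lambda)}$. Define
\[
\mathcal R_-=\mathcal R-r_-e^{-ict}ff^T,\qquad
\mathcal R_+=\mathcal R-r_+e^{ict}gg^T .
\]
By \eqref{unit}, on the real line
\begin{equation}\label{real}
\mathcal R_-=\re(ff^\dagger),\qquad \mathcal R_+=\re(gg^\dagger).
\end{equation}
We continue both matrices to the lower half plane by Schwarz reflection. Then
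\begin{equation}\label{dbar}
\bar\partial\mathcal R_\pm=O(t^{-\infty})
\end{equation}
uniformly for bounded $z$, and also for $|k|\le2$, $\pm\re k\ge\alpha$. For
bounded $z$ this follows from \eqref{her} and
$|\bar\partial r_\pm|\le C_j(\alpha\eta)^j$. In the second region we have
$|e^{\pm ict}|\le e^{-t\alpha\im k/4}$, so \eqref{her} bounds the left side
by $C_j\alpha^{-3}(t\alpha)^{-j}$.

We now subtract the Cauchy transforms of the $\bar\partial$ derivatives. This
shows that, on any fixed disc $|z|<2L$, the matrices $\mathcal R_-$ and
$z^2\mathcal R_+$ differ by $O(t^{-\infty})$ from holomorphic matrices that
are real on the real line.

\paragraph{The main estimate.}
With $\sqrt{z^2-1}\sim z$ at infinity, define for $\eta\ge0$
\[
v(z)=\frac2\pi\im\int_{-1}^z\sqrt{\zeta^2-1}\,d\zeta .
\]
This function is harmonic and $C^1$ up to the real line. There it equals $0$
for $\xi\le-1$, increases strictly on $[-1,1]$, and equals $1$ for $\xi\ge1$.
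The difference $v-2\xi\eta/\pi$ is bounded, and hence lies in $[0,1]$. The
derivative $\partial_\eta v=\frac2\pi\re\sqrt{z^2-1}$ is negative for
$\xi<-1$ and vanishes on $[-1,1]$.

We claim that for every $\epsilon>0$, on bounded subsets of $\eta\ge0$,
\begin{equation}\label{main}
|e^{-ict}F^2|\le C\ell^3\,t^{v(z+\epsilon)},\qquad
|z^2e^{ict}G^2|\le C\ell^3\,t^{v(-\bar z+\epsilon)} .
\end{equation}
Put $Z=e^{-ict}F^2$, and let $\Theta$ be the holomorphic approximation to
$n^T\mathcal R_-n$ on $|z|<2L$. On the upper half of this disc $|r_-|\to1$.
So \eqref{her} and \eqref{real} give
\begin{equation}\label{three}
\begin{gathered}
|Z|\le C\eta^{-3}t^{1+2\xi\eta/\pi},\qquad
|\Theta|\le C/\eta+(1+o(1))|Z|\qquad(\eta>0),\\
|Z|\le|\Theta|+1\qquad(\eta=0).
\end{gathered}
\end{equation}
Since $\ln|\Theta|$ is subharmonic and even in $\eta$, for real $\xi_0$
\begin{equation}\label{mean}
\ln|\Theta(\xi_0)|\le\frac1\pi\int_0^\pi
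\ln\big|\Theta(\xi_0+e^{i\vartheta}/\ell)\big|\,d\vartheta .
\end{equation}
On this small semicircle $t^{2\xi\eta/\pi}$ is bounded. A first consequence
of \eqref{three} and \eqref{mean} is therefore that $|Z|\le C\ell^3t$ on
$[-L,L]$.

To improve this, fix a harmonic function $\omega\ge0$ on the upper half plane
which is smooth up to the boundary, vanishes on $[-\frac12,\frac12]$, and is
at least $2$ on the unit semicircle. The Poisson integral of a suitable
smooth function will do. Set
\[
W(z)=v(z+\epsilon)-2\epsilon\eta/\pi+\omega(z/L).
\]
For any sufficiently large fixed $L$, the following hold.
\begin{enumerate}
\item[(a)] $W\le v(z+\epsilon)$ for $|z|\le L/2$.
\item[(b)] $W\ge2+2\xi\eta/\pi$ for $|z|=L$.
\item[(c)] On $[-L,L]$ we have $W\ge0$, and
$\partial_\eta W\le-\epsilon/\pi$ wherever $W<1$.
\end{enumerate}
Let $T$ be the maximum of $|1-z^2/L^2|^3\,|Z|\,t^{-W}$ on the half disc
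$|z|\le L$, $\eta\ge0$. The logarithm of this function is subharmonic, so $T$
is attained on the boundary. On $|z|=L$ we have $|1-z^2/L^2|=2\eta/L$, and
the function is bounded there by (b) and \eqref{three}. At real points with
$W\ge1$ it is at most $C\ell^3$.

Suppose that $T/\ell^3\to\infty$ along a sequence of times. Then $T$ is
attained at a real point $\xi_0$ with $W(\xi_0)<1$. By (b) this point stays
away from $\pm L$, and by (c) we have $|Z(\xi_0)|\ge T$. Maximality gives
\[
|Z(\xi_0+e^{i\vartheta}/\ell)|\le|Z(\xi_0)|
\exp\big(\partial_\xi W(\xi_0)\cos\vartheta
+\partial_\eta W(\xi_0)\sin\vartheta+o(1)\big).
\]
The term $C/\eta=C\ell/\sin\vartheta$ in \eqref{three} is
$o(1)/\sin\vartheta$ times this bound. Hence \eqref{mean} yields
\[
\ln|Z(\xi_0)|\le\ln|Z(\xi_0)|+\frac2\pi\partial_\eta W(\xi_0)+o(1),
\]
which contradicts (c). Thus $T\le C\ell^3$, and (a) gives the first half of
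\eqref{main}.

For the second half, take $z^2e^{ict}G^2$ and the holomorphic approximation
to $z^2n^T\mathcal R_+n$. After the substitution $z\to-\bar z$ and complex
conjugation they also satisfy \eqref{three}, and the same argument applies.

\paragraph{The limit near the threshold.}
Take any sequence of times tending to infinity. By \eqref{her}, along a
subsequence $\mathcal R$ converges locally uniformly in $\eta>0$ to a limit
$\mathcal R_\infty(z)$. The limit has norm $1$ at $z=i$.

On a compact subset of $\xi<-1$, $\eta\ge0$, we have
$v(z+\epsilon)\le-\delta\eta$ for some $\epsilon,\delta>0$. Thus
$|Z|\le C\ell^3e^{-\delta\ell\eta}$ there. By \eqref{three} the area integral
of $\ln^+|\Theta|$ stays bounded, so $\Theta$ is locally bounded in $\xi<-1$.
Also $\Theta-R\to0$ there for $\eta>0$. By Vitali's theorem, $\mathcal R_-$
converges locally uniformly in $\xi<-1$ to a holomorphic continuation of
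$\mathcal R_\infty$, which is real on the real line. The same holds for
$\mathcal R_+$ in $\xi>1$.

On $(-1,1)$ we have $|a|^{-2}\le C\ell\xi^2/t$, by \eqref{kappa}. The
equality in \eqref{key}, together with \eqref{main}, then shows that
$\re R\to0$ uniformly on compact subintervals. The Herglotz measure of the
limit thus has no mass in $(-1,1)$. So $\mathcal R_\infty$ continues across
this interval with imaginary values.

It follows that $\sqrt{z^2-1}\,\mathcal R_\infty$ extends by reflection to
$\mathbb C\setminus\{\pm1\}$. By \eqref{her} and the mean value inequality
for the logarithms of its entries, it is $O(|z\mp1|^{-1/2})$ near $\pm1$ and
$O(|z|^2)$ at infinity. It is therefore a real polynomial of degree at most
two. A quadratic term would violate $\re R\ge0$. Hence
\begin{equation}\label{lim}
\mathcal R_\infty=\frac{zB+D}{\sqrt{z^2-1}}
\end{equation}
with $B,D$ real and symmetric. Positivity for $|\xi|>1$ gives $B\pm D\ge0$.
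As $\mathcal R_\infty\neq0$, this implies $B\ne0$.

\paragraph{Matching to the field.}
On the annulus $5\alpha\le|k|\le4/(5\alpha)$ define $\mathcal S$ to be
$\mathcal R_\pm$ in the sectors $\pm\re k>|\im k|$. In the upper and lower
sectors let it be $\mathcal R$ and its Schwarz reflection respectively. Then
$\mathcal S(4/k)=\sigma_3\mathcal S(k)\sigma_3$. Since $r_\pm$ vanish at
$k=\pm2$, the function $\mathcal S$ is continuous there, with values
$\Lambda^{\pm2}/\Gamma$.

On the diagonals, for $|k|\le2$, we have $|\im c|\ge|k|^2/4$. By \eqref{her}
and the symmetry, the jumps of $\mathcal S$ are therefore at most
\[
C\alpha^{-4}e^{-25t\alpha^2/4}\le Ct^{2-25/(2\pi)}=O(1/t).
\]
In view of \eqref{dbar} and the Cauchy--Pompeiu formula, we may apply the
residue theorem, with an error $o(\alpha)$, to $\mathcal S$ times any of
\[
\Big(\frac1k-\frac1{k-2}\Big)dk,\qquad
\Big(\frac1k-\frac1{k+2}\Big)dk,\qquad \frac{4\,dk}{4-k^2}.
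\]
On the inner circle $|z|=5$, the function $\mathcal S$ tends uniformly to
\eqref{lim}, whose Laurent series is $B+D/z+\cdots$.

For the first two differentials the outer circle contributes $O(\alpha)$, and
we obtain $\Lambda^{\pm2}/\Gamma\to B$. The energy bounds $\Lambda^{\pm2}$,
and $B\ne0$, so $\Gamma$ is bounded. We pass to a subsequence on which
$\Gamma$ converges and restore the original normalisation. Then
$\Lambda^{\pm2}\to B$, which forces $B=I$. From $\det\mathcal R=1$ we get
\begin{equation}\label{D}
\operatorname{tr}D=0,\qquad\det D=-1 .
\end{equation}
The third differential is invariant under $k\to4/k$, so the two circles
contribute equally to its integral against $\mathcal S_{11}$. This gives
\begin{equation}\label{field}
2\sinh\frac{\phi(0,t)}2=\mathcal S_{11}(-2)-\mathcal S_{11}(2)
=-2\alpha D_{11}+o(\alpha).
\end{equation}

\paragraph{Matching to the oscillator.}
For real $k$, equations \eqref{g} and \eqref{real} give
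\begin{equation}\label{mirror}
\mathcal R_+(k)=\frac{K\,\mathcal R_-(-k)\,K^T}{\det K}.
\end{equation}
Fix a real $z>1$. Then $\det K\sim\alpha^2z^2$, and $\mathcal R_\pm(\pm k)$
tend to the positive definite matrices $(z\pm D)/\sqrt{z^2-1}$. Hence
$K/\alpha$ is bounded. As $K_{21}-K_{12}=|\psi|^2-2s^2$, we have
$|\psi|^2=O(\alpha)$, and in particular $p,q\to0$.

Along a further subsequence $\psi\psi^TJ/\alpha$ has a limit $Q$, and then
$K/\alpha\to z+Q$. We multiply \eqref{mirror} on the right by $JK$ and use
$K^TJK=(\det K)J$. In the limit,
\[
(z+D)J(z+Q)=(z+Q)(z-D)J\qquad\text{for all }z>1 .
\]
The coefficient of $z$ gives $2DJ=QJ-JQ$. Since $Q$ is traceless, this means
\[
2D=Q+Q^T=\lim\frac1\alpha
\begin{pmatrix}2\psi_1\psi_2&\psi_2^2-\psi_1^2\\
\psi_2^2-\psi_1^2&-2\psi_1\psi_2\end{pmatrix}.
\]
Taking determinants and using \eqref{D}, we find $|\psi|^2/\alpha\to2$. As
$|\psi|^2\sim\frac12(p^2+q^2)$, this says that $p^2+q^2\sim4\alpha$, which is
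\eqref{law}. Equation \eqref{field} becomes
$\phi(0,t)=\cosh p-\cosh q+o(\alpha)$, which is \eqref{lock}. Every sequence
of times has a subsequence along which these two statements hold, so Theorem
\ref{damp} is proved.

\section{Derivation of the Bound State Energies}

In this section we return to complex solutions and prove Theorem \ref{bound}.
The functions $f$, $g$, $a$ and $b$ depend continuously on the state. So for
a bound state $b(\lambda)e^{-ict_n}$ converges for every real
$\lambda\ne0,\pm1$, to a limit of modulus $|b|$. By the Riemann--Lebesgue
lemma it also tends weakly to zero on compact intervals avoiding these
points. Hence $b\equiv0$.

Now \eqref{thr} gives $\det(f,\psi)=\det(f^*,\psi)=0$ at $\lambda=1$. Since
$f$ and $f^*$ are independent, $\psi=0$ at all times. Thus
$q\pm p\in2\pi i\mathbb Z$, and the oscillator is at rest with
$\cosh p=\cosh q=\pm1$.

It follows that $a\in\mathcal A$, and \eqref{unit} becomes
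$a(\lambda)a(-\lambda)=1$. This relation continues $a$ to a rational function
with no zero or pole on the extended real line. Therefore
\[
a(\lambda)=\prod_j\frac{\lambda-\lambda_j}{\lambda+\lambda_j},\qquad
\im\lambda_j>0 .
\]
At a zero $\lambda_j\neq i$ the matrix $K$ is invertible, so $g=b_jf$ with
$b_j\ne0$. The same is true for the limiting state. By \eqref{evol},
$b_j(0)e^{-ic(\lambda_j)t_n}$ then has a finite non-zero limit. So
$c(\lambda_j)$ is real, which means that $|\lambda_j|=1$.

All the zeros thus have the form $e^{i\gamma_j}$. The symmetry
$a(-1/\lambda)=a(\lambda)$ exchanges $\gamma_j$ and $\pi-\gamma_j$, so
$\sum_j\cos\gamma_j=0$. Finally \eqref{aE} gives
\[
E=4+4i\sum_j\lambda_j=4-4\sum_j\sin\gamma_j ,
\]
which is \eqref{en}.

\section{Discussion}

We have reduced the real system of \cite{BD,BDG} to the linear problem
\eqref{rh} and used it to follow the oscillator to large times. In physical
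units, an excited oscillator has energy
\[
H_{\rm osc}-\frac{4m}{\hat\beta^2}\sim
\frac m{\hat\beta^2}\sqrt{\frac{32\ln(mt)}{\pi mt}} .
\]
The logarithm and the universal coefficient both come from the pole of $a$ at
the threshold. The order of this pole is the same for all data, and its
residue does not enter at leading order.

The same threshold singularity rules out localised boundary breathers with a
moving oscillator, which answers the question in \cite{BD}. The reality of
the energy hoped for in \cite{BDG} holds for all bound states, although not
for arbitrary complex data.

We have not determined the phase of the oscillator, the size of the
correction to \eqref{law}, or the exact range of the map from states to
reflection coefficients.

\end{document}
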